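\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{dich}{Dichotomy}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Piecewise linear Lorenz maps]{A short proof of the renormalization dichotomy for piecewise linear Lorenz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Mathematical classification:} 37E05, 37E20.}

\begin{abstract}
Cui and Ding showed that a two-slope Lorenz map which expands on average has only finitely many renormalizations, all periodic, and is conjugate to a $\beta$-transformation. We give a short, self-contained proof. Their case analysis is replaced by one inequality for the distance to a periodic orbit, measured in an asymmetric norm.
\end{abstract}

\maketitle

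\section{Introduction}

A \emph{Lorenz map} of $I=[0,1]$ has two continuous increasing branches, separated by a point $c\in(0,1)$ with $f(c_-)=1$ and $f(c_+)=0$. When both branches are affine, it has the form
\[
f(x)=f_{a,b,c}(x)=
\begin{cases}
ax+1-ac, & x\in[0,c),\\
b(x-c), & x\in(c,1],
\end{cases}
\]
with $0<ac\le1$ and $0<b(1-c)\le1$. Let $\mathcal L$ be the class of these maps that \emph{expand on average}, meaning that $ac+b(1-c)>1$, or equivalently $f(0)<f(1)$. One of the two slopes may be smaller than $1$. If $a=b=\beta>1$, then $f$ is the \emph{$\beta$-transformation} $x\mapsto\beta x+\alpha \bmod 1$ with $\alpha=1-\beta c$.

Constant slope models go back to Parry \cite{P} and to Milnor and Thurston \cite{MT}. Glendinning \cite{G} determined, in terms of renormalization, which expanding Lorenz maps are conjugate to $\beta$-transformations. Ding, Fan and Yu \cite{DFY} proved that every $f\in\mathcal L$ has a uniformly expanding iterate. Cui and Ding \cite{CD} then verified Glendinning's criterion for all of $\mathcal L$. The purpose of this note is to simplify the proof of their theorem.

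\subsection{Renormalization of Lorenz maps}

Orbits, images and preimages refer to the map $f:(0,1)\setminus\{c\}\to(0,1)$, so an orbit stops if it reaches $c$. We call $x$ a \emph{preimage} of $y$ if $f^k(x)=y$ for some $k\ge0$. If $f^k$ is defined at every point of an interval, it is affine and increasing there.

\begin{definition}[cf.\ \cite{MM,D}]\label{def}
Let $p<c<q$ be periodic points, of periods $\ell,r>1$, whose orbits miss $(p,q)$. Suppose that $f^\ell$ is defined on $(p,c)$, that $f^r$ is defined on $(c,q)$, and that both map into $(p,q)$. The Lorenz map on $[f^r(c_+),f^\ell(c_-)]$ with branches $(f^\ell,f^r)$ is a \emph{renormalization} of $f$, with \emph{critical interval} $(p,q)$. It is \emph{periodic} if $p$ and $q$ lie on the same orbit. A map without renormalizations is \emph{prime}.
\end{definition}

A renormalization is \emph{minimal} if it minimizes both $\ell$ and $r$. It is then denoted by $Rf$, and $R^if=R(R^{i-1}f)$ is the $i$th renormalization of $f$. We call $R^if$ periodic if it is a periodic renormalization of $R^{i-1}f$. In \cite{CD}, periodicity of $Rf$ is expressed as $D=O$, where $O$ is the orbit of least period and $D$ is the closure of its set of preimages. We shall obtain both forms.

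\begin{remark}
In \cite{CD}, a renormalization is first introduced as any pair $(f^\ell,f^r)$ with $\ell,r>1$ that is a Lorenz map on a proper subinterval. Such pairs are then identified, through \cite[Theorem A]{D}, with those of Definition \ref{def}, and the proof treats only the latter. Cholewa and Oprocha \cite{CO} showed that the two notions differ. The wider one admits compositions of the trivial renormalizations $(f,f^2)$ and $(f^2,f)$, and these must be excluded for the theorem to be true. For example, if $\beta^4=\beta+1$ and $\alpha=1-1/\beta$, then $(f^4,f^3)$ is such a composition, yet $f$ is locally eventually onto and so has no periodic renormalization \cite[Section 3]{CO}. The conjugacy, and the alternative $D=I$ or $D=O$ proved below, do not depend on this choice of definition.
\end{remark}

\subsection{Main result and ideas of proof}

\begin{main}[Cui--Ding \cite{CD}]
Every $f\in\mathcal L$ is finitely renormalizable, each of its renormalizations is periodic, and $f$ is topologically conjugate to a $\beta$-transformation.
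\end{main}

As in \cite{CD}, the theorem rests on a dichotomy.

\begin{dich}
For $f\in\mathcal L$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] Every point of $(0,1)$ has a dense set of preimages, and $f$ is prime.
\item[(ii)] There is a unique periodic orbit $O$ of least period $n$, and $D=O$. The minimal renormalization is $(f^n,f^n)$. It is periodic and has constant slope greater than $1$.
\end{enumerate}
\end{dich}

The proof in \cite{CD} (we refer to the arXiv version) has two parts. A comparison of lengths shows that the slopes $M_p,M_q$ of a renormalization satisfy $(M_p-1)(M_q-1)\le1$. The opposite inequality is then proved when $D\ne O$. This second part takes most of the paper. It uses a reduction to period two, a first exit decomposition, and a series of estimates that depend on the slopes and on the positions of $f(0)$ and $f(1)$.

We keep the comparison of lengths and replace the second part. Let $\rho(x)$ be the distance from $x$ to $O$, with leftward and rightward displacements weighted so that $c$ is equidistant from its two neighbours in $O$. The point of $O$ nearest to $x$ then lies in the same branch as $x$, and therefore
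\[
\rho(f(x))\le f'(x)\,\rho(x).
\]
Iterating this inequality gives the required lower bounds for derivatives, whatever the period of $O$.

The new ingredients are this inequality and the short proof of Lemma \ref{exp}. The expansion asserted in that lemma is due to \cite{DFY}. Lemma \ref{orbit} is a variant of Ding's description of the orbit of least period \cite[Section 4]{D}. The measure used in case (i) comes from the construction of Milnor and Thurston \cite{MT}; see \cite{AM} for discontinuous maps. We prove all of these, so no result of the cited papers is assumed.

Section 2 constructs the periodic orbit, Section 3 contains the main estimate, and Section 4 deduces the Dichotomy and the Main Theorem.

\section{Expansion and a periodic orbit}

Fix $f\in\mathcal L$. At least one slope exceeds $1$, and $x\mapsto1-x$ conjugates $f_{a,b,c}$ to $f_{b,a,1-c}$. So we assume that $a>1$. Let $f_0$ and $f_1$ be the left and right branches, extended affinely to $\mathbb R$.

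\begin{lemma}\label{exp}
There are $C>0$ and $\theta>1$ such that $(f^k)'\ge C\theta^k$ wherever $f^k$ is defined. Moreover, $(f^k)'(x)\ge1$ whenever $f^k(x)\ge x$.
\end{lemma}

\begin{proof}
The fixed point of $f_0$ is $z_0=(ac-1)/(a-1)\le0$, and
\[
z_0-f_1(z_0)=\frac{ac+b(1-c)-1}{a-1}>0.
\]
So for $z$ slightly less than $z_0$, there is $\varepsilon>0$ with $f_i(z)\le z-\varepsilon$ for $i=0,1$. Put $\theta=1+\varepsilon/(1-z)$. Then
\[
f'(x)(x-z)\ge f(x)-z+\varepsilon\ge\theta\,(f(x)-z).
\]
Multiplying along an orbit gives $(f^k)'(x)\ge\theta^k(f^k(x)-z)/(x-z)$. Since $z<0$, both claims follow.
\end{proof}

In particular, for each open interval $J$ there is a least $k\ge0$ with $c\in f^k(J)$. We denote it by $N(J)$. The iterate $f^{N(J)}$ is defined on all of $J$.

\begin{lemma}\label{orbit}
There is a periodic orbit $O$, of period $n\ge2$, with points on both sides of $c$ and with the following properties. Let $P_L<c<P_R$ be the neighbours of $c$ in $O$, and put $Q=(P_L,P_R)$.
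\begin{enumerate}
\item The preimages of any point of $(0,1)$ accumulate at, or include, every point of $O$.
\item $f^n$ is defined on $[P_L,c)$ and on $(c,P_R]$, with the same slope $\lambda>1$.
\item If $f^n(Q)\subset Q$, then $Q,f(Q),\dots,f^{n-1}(Q)$ partition $(0,1)\setminus O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=(f(0),f(1))$, $m=N(K)$ and $n=m+2$. Take $d_0\in K$ with $f^m(d_0)=c$, and put $d_i=f^i(d_0)$ and $S=\{d_0,\dots,d_m\}$. These points are distinct. By the minimality of $m$, only $d_0$ lies in $K$. Define a right inverse of $f$ by
\[
h=f_1^{-1}\ \text{ on }(0,d_0),\qquad h=f_0^{-1}\ \text{ on }(d_0,1).
\]
Each point of $(0,1)\setminus K$ is the image of only one point, so $h(d_i)=d_{i-1}$ for $1\le i\le m$. Also $h(0_+)=h(1_-)=c=d_m$.

The set $S$ cuts $(0,1)$ into $n$ open intervals, which we call cells. The map $h$ sends each cell affinely into a cell, because $h(y)\in S$ forces $y=f(h(y))\in S$. If we label the cells by their right endpoints, $h$ acts on them by
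\begin{equation}\label{cycle}
1\to d_m\to d_{m-1}\to\dots\to d_0\to1.
\end{equation}
To check the last arrow, let $e=f_1^{-1}(d_0)\in(c,1)$. Since $f$ maps $[e,1)$ into $K$, this interval misses $S$. So the cell ending at $d_0$ goes into the cell ending at $1$, and its image stays away from $1$. Symmetrically, the cell beginning at $d_0$ goes into the cell beginning at $0$, and its image stays away from $0$.

Thus $h^n$ maps each cell affinely into a compact part of itself, and has an attracting fixed point there. These $n$ points form a periodic orbit $O$ of $f$, with multiplier $\lambda>1$. It attracts the $h$-orbit of every point outside $S$. Each point of $S$ has the preimage $e\notin S$, so (1) follows.

Each cell contains one point of $O$. Hence each $d_i$ lies in an open interval $Q_i$ bounded by consecutive points of $O$, with $Q_m=Q$. The rest of $(0,1)\setminus O$ is $Q_*=(0,\min O)\cup(\max O,1)$. By \eqref{cycle} and its analogue for left endpoints, $f$ maps $Q_{i-1}$ affinely onto $Q_i$ for $1\le i\le m$, and acts as follows:
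\begin{align*}
(P_L,c)&\longrightarrow(\max O,1)\longrightarrow(\inf Q_0,f(1)),\\
(c,P_R)&\longrightarrow(0,\min O)\longrightarrow(f(0),\sup Q_0).
\end{align*}
So $f(Q)=Q_*$ and $f^2(Q)=Q_0\cup K$. Now $f^m$ is defined on both $Q_0$ and $K$, which gives (2). It is injective on the interval $Q_0\cup K$ and maps $Q_0$ onto $Q$. Hence $f^n(Q)\subset Q$ implies $f^2(Q)=Q_0$, which gives (3).
\end{proof}

\section{Expansion at the preimages of the critical point}

From now on $O$ is the orbit of Lemma \ref{orbit}, and $D$ is the closure in $I$ of its set of preimages. This section proves the following.

\begin{theorem}\label{key}
If $D\ne I$, then $f^n(Q)\subset Q$.
\end{theorem}

Put $u=c-P_L$ and $v=P_R-c$. By Lemma \ref{orbit}(2),
\[
A:=f^n(c_+)=c-(\lambda-1)v,\qquad B:=f^n(c_-)=c+(\lambda-1)u.
\]
The inclusion $f^n(Q)\subset Q$ says that $A\ge P_L$ and $B\le P_R$.

\subsection{Distance to the periodic orbit}

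If $f^k(x)=c$, write $w(x)=1/(f^k)'(x)$.

\begin{lemma}\label{dist}
Let $x$ be a preimage of $c$.
\begin{enumerate}
\item If $x\le P_R$, then $w(x)\le1$.
\item If $P_R<x<B$ or $A<x<P_L$, then $w(x)<\lambda-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
\|t\|=\max\{t/u,\,-t/v\},\qquad \rho(y)=\min_{P\in O}\|y-P\|.
\]
We have $\rho(c)=\|c-P_L\|=\|c-P_R\|=1$. If $y<c$, then $\|y-P_L\|<\|y-P\|$ for every $P\in O$ to the right of $c$, and symmetrically if $y>c$. So for $y\neq c$ the minimum is attained at a point $P$ in the same branch as $y$. Since $f(P)\in O$,
\[
\rho(f(y))\le\|f(y)-f(P)\|=f'(y)\,\|y-P\|=f'(y)\,\rho(y).
\]
Applying this along the orbit from $x$ to $c$ gives $w(x)\le\rho(x)$.

For $x\le c$, claim (1) is contained in Lemma \ref{exp}. For $c<x\le P_R$, it follows from $\rho(x)\le(P_R-x)/v<1$. For claim (2),
\begin{align*}
\rho(x)&\le(x-P_R)/u<(B-c)/u=\lambda-1 &&\text{if }P_R<x<B,\\
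\rho(x)&\le(P_L-x)/v<(c-A)/v=\lambda-1 &&\text{if }A<x<P_L.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{key}}

Call an open interval \emph{free} if it contains no preimage of $O$. If $f^k$ is defined on a free interval, the image is free. Since $D\ne I$, there is a free interval $J$, and $f^{N(J)}(J)$ is a free interval containing $c$. Let $G=(p,q)\subset Q$ be the largest free interval containing $c$. The intervals
\[
L=f^n((p,c))=(f^n(p),B),\qquad L'=f^n((c,q))=(A,f^n(q))
\]
are free. Let $x\in L$ and $y\in L'$ be the points sent to $c$ by $f^{N(L)}$ and $f^{N(L')}$.

The interval $f^{N(L)}(L)$ is free and contains $c$, so it lies in $G$. Its length is $\lambda(c-p)/w(x)$. Hence $\lambda(c-p)\le w(x)|G|$, and likewise $\lambda(q-c)\le w(y)|G|$. Adding these gives
\begin{equation}\label{sum}
\lambda\le w(x)+w(y).
\end{equation}

Suppose that $B>P_R$. Since $P_R\notin L$, we have $P_R<x<B$, while $y<f^n(q)\le P_R$. Lemma \ref{dist} gives $w(x)<\lambda-1$ and $w(y)\le1$, contradicting \eqref{sum}. So $B\le P_R$, and therefore $w(x)\le1$.

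Suppose now that $A<P_L$. Since $P_L\notin L'$, we have $A<y<P_L$. So $w(y)<\lambda-1$, which again contradicts \eqref{sum}. \qed

\section{Proof of the Main Theorem}

\noindent\textbf{Step 1: the Dichotomy.}
Each $f^k$ is a local homeomorphism where it is defined. So by Lemma \ref{orbit}(1), the closure of the set of preimages of any point of $(0,1)$ contains $D$.

Let $(p,q)$ be the critical interval of a renormalization. An orbit starting in $(p,q)$ either stops at $c$ or returns to $(p,q)$ infinitely often, and the orbit of $p$ does neither. So $(p,q)$ contains no preimage of $p$, and hence misses $D$. It follows that (i) holds if $D=I$.

Suppose that $D\ne I$. By Theorem \ref{key} and Lemma \ref{orbit}(3), the sets $Q,\dots,f^{n-1}(Q)$ partition $(0,1)\setminus O$, and $f$ permutes them cyclically. Hence $D=O$, and every period is a multiple of $n$. Since $f^n$ moves the points of $(P_L,c)$ to the right and those of $(c,P_R)$ to the left, $O$ is the only orbit of period $n$. For the same reason $f^n$ maps $[A,B]$ into itself. Thus $Q$ is the critical interval of a periodic renormalization $(f^n,f^n)$, which is minimal and has constant slope $\lambda>1$. This is (ii).

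\medskip
\noindent\textbf{Step 2: finiteness.}
In case (ii), $Rf$ belongs to $\mathcal L$ after rescaling, so the Dichotomy applies to it. By induction, each $R^if$ that exists is periodic and has a constant slope $\lambda_i>1$. As the periods are at least $2$, we have $\lambda_{i+1}\ge\lambda_i^2$. A Lorenz map of constant slope has slope at most $2$, so the process stops.

\medskip
\noindent\textbf{Step 3: the conjugacy.}
It is enough to find $\beta>1$ and a probability measure $\mu$ on $I$, with no atoms and with full support, such that
\begin{equation}\label{conf}
\mu(f(J))=\beta\,\mu(J)\quad\text{for every open interval }J\not\ni c.
\end{equation}
Indeed, the homeomorphism $\pi(x)=\mu([0,x])$ then conjugates $f$ to $f_{\beta,\beta,\pi(c)}$.

In case (ii), put $\beta=\lambda^{1/n}$. For $x\in(0,1)\setminus O$, let $k(x)\in\{0,\dots,n-1\}$ be the first entry time to $Q$, and define the positive step function
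\[
\varphi(x)=\beta^{-k(x)}\,(f^{k(x)})'(x).
\]
Then $\varphi(f(x))f'(x)=\beta\varphi(x)$. For $x\notin Q$ this is the chain rule. For $x\in Q\setminus\{c\}$, the left side is $\beta^{1-n}\lambda=\beta$ and $\varphi(x)=1$. So a multiple of $\varphi\,dx$ is the required measure.

In case (i) we use the construction of \cite{MT}. Let $s_k$ be the number of laps of $f^k$, that is, of components of its domain. This sequence is submultiplicative, and $s_k\ge C\theta^k$ by Lemma \ref{exp}. Hence $\beta:=\lim s_k^{1/k}>1$ and $s_k\ge\beta^k$. For $0<t<1/\beta$, let $\nu_t$ be the measure giving mass $t^k$ to each $x$ with $f^k(x)=c$, for all $k\ge0$. There are $s_{k+1}-s_k$ such points, so the total mass $Z(t)$ satisfies
\[
1+tZ(t)=(1-t)\sum_{k\ge0}s_kt^k.
\]
Thus $Z(t)$ is finite and tends to infinity as $t\uparrow1/\beta$. Let $\mu$ be a weak limit point of $\nu_t/Z(t)$ as $t\uparrow1/\beta$.

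For $J\not\ni c$ we have $\nu_t(J)=t\,\nu_t(f(J))$. So a lap of $f^k$ has $\nu_t$-mass at most $t^kZ(t)$, while a point has mass at most $1$. Every point of $I$ has a neighbourhood consisting of at most two laps and one point, so its $\mu$-mass is at most $2\beta^{-k}$ for every $k$. Hence $\mu$ has no atoms, and \eqref{conf} follows by passing to the limit.

Finally, if an open interval $J$ had measure zero, so would all the sets $f^k(J)$, by \eqref{conf}. These sets cover $(0,1)$ by (i), which is impossible. So $\mu$ has full support. \qed

\begin{remark}
The maps $R^if$ are the only renormalizations of $f$. Indeed, a critical interval $(p,q)$ misses $D$, so it lies in $Q$. Suppose that it is not $Q$. If $p=P_L$, then $f^n(q)\in(p,q)$, which is forbidden, and $q=P_R$ is excluded in the same way. So $p$ and $q$ are periodic points of $f^n|_Q$. The least point of a periodic orbit of $f^n|_Q$ is the image of a point to the right of $c$, so it exceeds $A$. Likewise the greatest point is below $B$. Thus $(p,q)$ is a critical interval of $Rf$, and the claim follows by induction.
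\end{remark}

\end{document}
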